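\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Free Reynolds algebras over commutative rings]{Free Reynolds algebras over commutative rings and the existence of their bases}
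\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Gao and Guo constructed the free Reynolds algebra over a field of characteristic zero, with a basis of Reynolds words. We remove all hypotheses on the base ring and on the weight. In characteristic $p$ the Reynolds words are linearly dependent, and we give a new explicit basis. Over the integers the free Reynolds algebra is the subring of the rational one cut out by explicit integrality conditions. Its additive group is a direct sum of infinitely many copies of $\ZZ$ and of $\QQ$, so it has no basis at all. For any commutative ring $\bfk$ and any weight $\lambda$, we construct the free Reynolds algebra and show that it is flat. It is a free module exactly when $\bfk$ is a finite product of rings in each of which either $\lambda$ is nilpotent, or $\lambda$ is invertible and the ring contains $\QQ$ or has prime power characteristic. A basis is exhibited in all of these cases.
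\end{abstract}

\subjclass[2020]{16W99, 16S10, 16W25, 17B38, 20K20}
\keywords{Reynolds operator, Reynolds algebra, free object, bracketed word, positive characteristic, flatness}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}
This paper constructs the free Reynolds algebra over every commutative ring and for every weight. It also decides when this algebra has a linear basis, and gives one whenever one exists.

\subsection{History of free Reynolds algebras}
Let $\bfk$ be a commutative ring and $\lambda\in\bfk$. A {\bf Reynolds algebra of weight $\lambda$} is a $\bfk$-algebra with a linear operator $P$ such that
\begin{equation}\label{eq:rey}
P(u)P(v)=P\big(uP(v)+P(u)v+\lambda P(u)P(v)\big)\quad\text{for all }u,v.
\end{equation}
The classical case $\lambda=-1$ comes from the work of O.~Reynolds on turbulence~\cite{Re}; see Rota's survey~\cite{Ro}. General weights were introduced in~\cite{ZGG}. For $\lambda=0$ one gets Rota-Baxter algebras of weight zero, whose free objects are known over any ring~\cite{EG}.

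G.~Birkhoff~\cite{Bi} asked for the free Reynolds algebra in 1961. An answer was given by Zhang, Gao and Guo~\cite{ZGG}. Call a bracketed word on a set $X$ a {\bf Reynolds word} if it has no subword $\lc\lc u_1\rc\cdots\lc u_m\rc\rc$ with $m\geq2$. Their main theorem says that, for $\lambda=-1$ and a field of characteristic zero, the Reynolds words are a basis of the free Reynolds algebra on $X$.

Building on this, Qi, Qin, Wang and Zhou~\cite{QQWZ} obtained a Gr\"obner-Shirshov basis and a linear basis of the free Reynolds algebra on an algebra. Free commutative Reynolds algebras were constructed in~\cite{ZGG2} and, in a completed and generalized form, by Guo, Gustavson and Li~\cite{GGL}. Free modules over Reynolds algebras were recently studied in~\cite{HPZZ}. We know of no earlier determination of the free noncommutative Reynolds algebra of weight $-1$ over $\ZZ$ or in positive characteristic.

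\subsection{Motivation of our approach}
The construction of~\cite{ZGG} rests on the identity
$$(m-1)P\big(P(u_1)\cdots P(u_m)\big)=\sum_{i=1}^mP\big(P(u_1)\cdots u_i\cdots P(u_m)\big)-P(u_1)\cdots P(u_m),$$
which is divided by $m-1$ for every $m\geq2$. Free Rota-Baxter algebras and free differential algebras need no such division and have bases over any ring. This suggests the following question.

\begin{question}\label{qu:main}
What is the free Reynolds algebra of weight $\lambda$ over an arbitrary commutative ring $\bfk$? Does it always have a basis?
\end{question}

We answer both parts, for the free Reynolds algebra on a set and more generally on any algebra having a basis that contains $1$.
\begin{enumerate}
\item In characteristic $p$ and weight $-1$ there is an explicit basis, consisting of what we call $p$-words (Theorem~\ref{thm:p}). The Reynolds words cannot serve, since $P(1)^{p+1}=P(1)^p$.
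\item Over $\ZZ$ and in weight $-1$, the free Reynolds algebra consists of the elements of the rational one whose ``Taylor coefficients'' are integers. Its additive group is $\ZZ^{(\kappa)}\oplus\QQ^{(\kappa)}$ for an infinite cardinal $\kappa$ (Theorem~\ref{thm:Z}). For example, $P(1)P^2(1)-P^2(1)P(1)$ is nonzero and is divisible by every positive integer.
\item For all $\bfk$ and $\lambda$, the free Reynolds algebra is flat and is obtained by base change from an explicit algebra over $\ZZ[t]$ (Theorem~\ref{thm:flat}).
\item It has a basis if and only if $\bfk$ is a finite product of rings of three kinds: $\lambda$ is nilpotent; $\lambda$ is invertible and the ring contains $\QQ$; $\lambda$ is invertible and a prime number is nilpotent (Theorem~\ref{thm:main}).
\end{enumerate}
Free commutative Reynolds algebras are not treated here.

Our starting point is Rota's observation~\cite{Ro} that $P^{-1}-\id$ is a derivation if $P$ is an invertible Reynolds operator of weight $-1$. Left inverses of Reynolds operators are also central to~\cite{GGL}. We show that the operator of the free Reynolds algebra is always injective, and we construct the derivation instead of the operator. The Reynolds identity then holds automatically, and what has to be checked is that one linear map is bijective.

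\subsection{Outline of the paper}
Section~\ref{sec:model} sets up the description by derivations, recovers the known basis in characteristic zero and treats nilpotent weights. Section~\ref{sec:p} introduces $p$-words and constructs the free Reynolds algebra in characteristic $p$. Section~\ref{sec:all} uses this construction, for all primes at once, to determine the free Reynolds algebra over $\ZZ$ and then over any ring. It ends with the main result, Theorem~\ref{thm:main}.

\smallskip
{\bf Convention.} Algebras are associative and unitary, and $\bfk$ is a commutative ring with $1$. We fix a $\bfk$-algebra $R$ with a basis $\{1\}\sqcup Y$ and call the elements of $Y$ {\bf letters}. Put $\kappa:=\max(|Y|,\aleph_0)$. We write $(A,P)$ for the free Reynolds algebra of weight $\lambda$ on $R$. So every algebra homomorphism from $R$ to a Reynolds algebra of weight $\lambda$ extends uniquely to a Reynolds algebra homomorphism on $A$. The free Reynolds algebra on a set $X$ is the case $R=\bfk\langle X\rangle$, with $Y$ the set of nonempty monomials. The free product of algebras is denoted by $*$, and $N^{(\kappa)}$ is the direct sum of $\kappa$ copies of $N$.

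\section{Differential models and their properties}\label{sec:model}
In this section we describe $A$ by a derivation on the subalgebra $\bfk\oplus P(A)$, and collect the properties of this derivation that are needed later.

\subsection{Definitions and examples}
Two facts will be used without mention. By its universal property, $A$ commutes with base change. If $P$ has weight $-1$ and $\lambda$ is a unit, then $-\lambda^{-1}P$ has weight $\lambda$, so every invertible weight reduces to $-1$.

Let $S$ be an algebra with a module decomposition $S=\bfk\oplus C$. The usual description of a free product gives a decomposition of $S$-bimodules
\begin{equation}\label{eq:prod}
R*S=S\oplus M,\qquad M=\bigoplus_{r\geq1}\ \bigoplus_{y_1,\dots,y_r\in Y}Sy_1Cy_2\cdots Cy_rS,
\end{equation}
in which the summand indexed by $y_1,\dots,y_r$ is a copy of $S\otimes C^{\otimes(r-1)}\otimes S$. If $S$ has an augmentation $\vep:S\to\bfk$, we take $C=\ker\vep$ unless stated otherwise.

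\begin{defn}
A {\bf (differential) model} is an algebra $S$ with an augmentation $\vep$ and a derivation $D:S\to R*S$ such that
$$E:=D-\lambda\,\id$$
maps $B:=\ker\vep$ bijectively onto $R*S$. A {\bf morphism} of models is a homomorphism $f$ of augmented algebras with $Df=(R*f)D$.
\end{defn}

In a model we have $E(bb')=E(b)b'+bE(b')+\lambda bb'$. Hence $P:=(E|_B)^{-1}$ satisfies Eq.~\eqref{eq:rey}, and $R*S$ is a Reynolds algebra of weight $\lambda$. A homomorphism $f$ of augmented algebras is a morphism of models if and only if $R*f$ commutes with $P$.

\begin{exam}\label{ex:volterra}
Let $R=\bfk=\RR$ and $\lambda=-1$. Then $C^\infty(\RR)$ is a model with $\vep(f)=f(0)$ and $D=d/dx$. Its Reynolds operator is the classical one, $P(f)(x)=e^{-x}\int_0^xe^tf(t)\,dt$.
\end{exam}

\begin{prop}\label{pp:init}
The free Reynolds algebra has the form $A=R*S$ for a model $S$, and this model is initial. In particular, $P$ is injective on $A$ and $B=P(A)$.
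\end{prop}

\begin{proof}
Let $O$ be the free operated algebra on $R$ (compare~\cite{Gu,QQWZ}). It is the direct limit of $O_0=R$, $O_{n+1}=R*T(\lc O_n\rc)$, where $T(\lc O_n\rc)$ is the tensor algebra on a copy of the module $O_n$. Thus $O=R*T$ with $T=T(\lc O\rc)$. We have $A=O/N$, where $N$ is the operated ideal generated by the elements
$$\rho(u,v):=\lc u\rc\lc v\rc-\big\lc u\lc v\rc+\lc u\rc v+\lambda\lc u\rc\lc v\rc\big\rc\in T,\qquad u,v\in O.$$
Let $N_0$ be the ideal of $T$ generated by these elements and by $\lc N\rc$. The ideal $ON_0O$ lies in $N$ and contains $\lc N\rc$, so it is an operated ideal. Hence it equals $N$. Therefore $A=R*S$ with $S:=T/N_0$, and $S$ inherits the augmentation of $T$.

Define a derivation $D:T\to O$ by $D\lc u\rc=u+\lambda\lc u\rc$. Then $D\rho(u,v)=\lambda\rho(u,v)$ and $D\lc N\rc\subseteq N$. So $D$ induces a derivation $S\to A$ with $EP=\id$. The augmentation ideal $B$ is spanned by nonempty products of elements of $P(A)$, so $B=P(A)$ by Eq.~\eqref{eq:rey}. Thus $S$ is a model.

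Let $S'$ be any model. The unique Reynolds algebra homomorphism $A\to R*S'$ fixing $R$ maps $B=P(A)$ into the augmentation ideal of $S'$. So it equals $R*f$ for a unique morphism $f:S\to S'$.
\end{proof}

From now on $S,B,M,D,E$ and $\vep$ refer to this initial model.

\begin{coro}\label{co:rec}
Let $S'$ be a model such that $R*S'$ is generated by $R$ as a Reynolds algebra. If $\phi:S'\to S$ is a morphism, then $\phi$ and $R*\phi$ are isomorphisms.
\end{coro}

\begin{proof}
The morphism $\psi:S\to S'$ satisfies $\phi\psi=\id$, and $R*\psi$ is surjective. So $R*\psi$ and $R*\phi$ are mutually inverse.
\end{proof}

\begin{remark}\label{rk:ind}
By Eq.~\eqref{eq:prod}, the definitions of a model and of a morphism do not involve the multiplication of $R$. Hence the model $S$, the $S$-bimodule $A$ and the operator $P$ depend only on $\bfk$, $\lambda$ and $Y$. In statements about these we may therefore assume that the product of any two letters is zero, which we abbreviate by $YY=0$.

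In that case $M$ is the ideal generated by $Y$. Moreover $A$ is graded by the free monoid $Y^*$, and the components are countably generated modules preserved by $P$. Counting letters gives a coarser grading by {\bf degree}, with components $A_n=S_n\oplus M_n$. Note that $M_n$ is a direct sum of tensor products of modules $S_m$ and $B_m$ with $m<n$.
\end{remark}

As a first application we recover the basis of~\cite{ZGG,QQWZ}, in the form in which we need it. Let $V$ be the smallest set of symbols that contains $\lc w\rc$ whenever $w$ is a possibly empty word on $Y\sqcup V$ which has no two adjacent letters and is not a product of two or more elements of $V$.

\begin{prop}\label{pp:zero}
If $\QQ\subseteq\bfk$ and $\lambda=-1$, then $S$ is the free algebra $\bfk\langle V\rangle$. So the words on $Y\sqcup V$ without two adjacent letters, that is, the Reynolds words, form a basis of $A$.
\end{prop}

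\begin{proof}
On $S':=\bfk\langle V\rangle$ put $\vep(V)=0$ and $D\lc w\rc=w-\lc w\rc$. Then $E\lc w\rc=w$, so $E$ is injective on $\bfk V$. Both $\ker\vep/\bfk V$ and $(R*S')/E(\bfk V)$ have as a basis the products $v_1\cdots v_m$ with $v_i\in V$ and $m\geq2$. The map between them induced by $E$ is bijective, since $E(v_1\cdots v_m)$ is $(1-m)v_1\cdots v_m$ plus words with fewer brackets. So $S'$ is a model. Reading brackets as $P$ gives a morphism $S'\to S$, and Corollary~\ref{co:rec} applies.
\end{proof}

\subsection{Basic properties}
In this subsection we assume $YY=0$, as Remark~\ref{rk:ind} permits. The projection $\pi:A\to S$ along $M$ is then an algebra homomorphism, and $d:=\pi D$ is a derivation of $S$. It satisfies
\begin{equation}\label{eq:d}
(d-\lambda)P(a)=\pi(a)\quad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{lem:fin}
Each element of $S$ is killed by a product of operators $d-j\lambda$ with integers $j\geq0$.
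\end{lemma}

\begin{proof}
The elements with this property form a subalgebra $F$. This follows, by induction on the total number of factors, from
$$(d-(i+j)\lambda)(ss')=\big((d-i\lambda)s\big)s'+s\big((d-j\lambda)s'\big).$$
The subalgebra $\pi^{-1}(F)$ contains $R$ and is stable under $P$ by Eq.~\eqref{eq:d}. So it is $A$.
\end{proof}

A {\bf Rota-Baxter word} is a bracketed word on $Y$ in which, at every depth, no two letters and no two brackets are adjacent. For $\lambda=0$ the next statement is the known description of free Rota-Baxter algebras~\cite{EG}.

\begin{prop}\label{pp:nil}
If $\lambda$ is nilpotent, then the Rota-Baxter words form a basis of $A$.
\end{prop}

\begin{proof}
We claim that $A=\bigoplus_{i\geq0}P^i(\bfk\oplus M)$. The sum is direct because $A=(\bfk\oplus M)\oplus P(A)$ and $P$ is injective. As $\lambda$ is nilpotent, it suffices to prove that the sum is $A$ when $\lambda=0$. Then every $s\in S$ satisfies
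$$s=\vep(s)+P(Ds)\in\bfk+P(M)+P(ds).$$
Since $d$ is locally nilpotent by Lemma~\ref{lem:fin}, iterating this proves the claim.

Suppose that the proposition holds in degrees less than $n$. By Eq.~\eqref{eq:prod}, the Rota-Baxter words of degree $n$ that are not a single bracket form a basis of $(\bfk\oplus M)_n$. The claim now gives the proposition in degree $n$.
\end{proof}

For the rest of this section let $\lambda=-1$. Let $\chi:A\to(\bfk,\id)$ be the Reynolds algebra homomorphism with $\chi(Y)=0$. It vanishes in positive degrees and gives a second augmentation of $S$. Put $I:=S\cap\ker\chi$.

\begin{lemma}\label{lem:I}
For each $s\in I$ there is an $m$ with $(d+1)^ms\in I^2$.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:d} gives $\chi d=0$, so $I$ and $I^2$ are stable under $d$. The elements of $I$ with the stated property form a submodule $U\supseteq I^2$. Hence $\pi^{-1}(\bfk\oplus U)$ is a subalgebra containing $R$. If $a$ belongs to it, then $P(a)-\chi(a)\in I$ and
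$$(d+1)\big(P(a)-\chi(a)\big)=\pi(a)-\chi(a)\in U.$$
So $P(a)\in\bfk\oplus U$. The subalgebra is therefore $A$, and $U=I$.
\end{proof}

We finally consider $q:=1-P(1)$, an element that also appears in Miller's resolvent formula~\cite{Mi}. For a prime $p$ define
\begin{equation}\label{eq:c}
e_1:=q^p,\qquad e_0:=1-q^p,\qquad c_{n,j}:=q^{j-1}P^n(q)\quad(n\geq0,\ 1\leq j\leq p).
\end{equation}
We read the subscript $j$ modulo $p$, so that $c_{0,0}=e_1$.

\begin{lemma}\label{lem:q}
If $p\bfk=0$, then
\begin{equation}\label{eq:Gamma}
c_{m,i}\,c_{n,j}=\binom{m+n}{m}c_{m+n,i+j},\qquad e_0c_{n,j}=c_{n,j}e_0=0,\qquad e_0^2=e_0.
\end{equation}
Moreover $P(e_iae_j)=e_iP(a)e_j$ for $a\in A$ and $i,j\in\{0,1\}$.
\end{lemma}

\begin{proof}
Put $q_n:=P^n(q)$. Then $Eq_0=0$, and $Eq_n=q_{n-1}$ for $n\geq1$. Since $p=0$ in $\bfk$, we have $E(s_0\cdots s_p)=\sum_{i=0}^ps_0\cdots E(s_i)\cdots s_p$ for $s_i\in S$. It follows that
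$$q_{n_0}\cdots q_{n_p}=\frac{n!}{n_0!\cdots n_p!}\,q_n,\qquad n=n_0+\cdots+n_p,$$
because the two sides have the same image under $\vep$ and, by induction on $n$, under $E$. In particular $q^pq_n=q_n=q_nq^p$ and
$$q_mq_n=q\,(q^{p-1}q_mq_n)=\binom{m+n}{m}q\,q_{m+n}.$$
So the $q_n$ commute and Eq.~\eqref{eq:Gamma} holds. From $Dq=-q$ we get $De_0=De_1=0$. Hence $E(e_ibe_j)=e_iE(b)e_j$ for $b\in B$. As $B$ is an ideal of $S$, this is the last assertion.
\end{proof}

\begin{remark}
In characteristic $p$ we have $P(1)^p=e_0$ and $e_0q=0$, so $P(1)^{p+1}=P(1)^p$. If a prime is not invertible in $\bfk$, base change to a field of that characteristic shows that the Reynolds words are not a basis. So for $\lambda=-1$ they are a basis exactly when $\bfk$ is a $\QQ$-algebra.
\end{remark}

\section{Free Reynolds algebras in characteristic $p$}\label{sec:p}
In this section $p$ is a prime, $p\bfk=0$ and $\lambda=-1$, and the multiplication of $R$ is arbitrary. We define the basis in Section~\ref{ss:words} and build the initial model on it in Section~\ref{ss:cons}.

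\subsection{Spacers, blocks and $p$-words}\label{ss:words}
The symbols $e_0$ and $c_{n,j}$, for $n\geq0$ and $j\in\ZZ/p$, are called {\bf spacers}. We say that $e_0$ has {\bf type} $0$ and that each $c_{n,j}$ has type $1$, and we write $e_1$ for $c_{0,0}$.

\begin{defn}\label{de:word}
We define $p$-words and blocks, each with a left and a right type, by simultaneous recursion. A {\bf $p$-word} is an expression
$$w=a_0z_1a_1\cdots z_ra_r,\qquad r\geq0,$$
where each $a_i$ is a spacer and each $z_i$ is a letter or a block, subject to two conditions.
\begin{enumerate}
\item[(W1)] If $z_i$ is a block, then its left and right types are the types of $a_{i-1}$ and $a_i$.
\item[(W2)] If $z_i$ and $z_{i+1}$ are both letters, then $a_i\neq e_0$.
\end{enumerate}
The left and right types of $w$ are the types of $a_0$ and $a_r$. We call $w$ {\bf closed} if no $z_i$ is a letter, and {\bf open} otherwise. The {\bf prefix} of an open $p$-word is the closed $p$-word in front of the first $z_i$ that is a letter.

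A {\bf tail} is a closed $p$-word $a\,z_1e_0z_2e_0\cdots z_le_0$, with $l\geq0$, in which $a=e_0$ or $a=c_{0,i}$ with $0\leq i<p$. Its {\bf length} is $l$ in the first case and $l+i$ in the second.

A {\bf block} is a symbol $\lc w\rc^{(n)}$, where $w$ is an open $p$-word and one of the following holds.
\begin{enumerate}
\item[(B0)] $w$ has right type $0$, its prefix is a tail of length less than $p$, and $n\geq1$.
\item[(B1)] $w$ has right type $1$, its prefix is $e_0$ or $e_1$, and $n=1$.
\end{enumerate}
The block has the same left and right types as $w$. We write $\lc w\rc$ for $\lc w\rc^{(1)}$.
\end{defn}

A $p$-word has a {\bf value} in $A$, obtained by reading spacers as in Eq.~\eqref{eq:c} and $\lc w\rc^{(n)}$ as $P^n(w)$. This makes sense over any base ring.

\begin{exam}
Let $x$ and $y$ be letters. Then $z=\lc e_0xe_0\rc$, $\lc c_{0,1}xe_0\rc^{(3)}$ and $\lc e_1xc_{5,1}\rc$ are blocks. The symbol $\lc e_0ze_0ze_0ye_0\rc$ is a block for $p\geq3$ but not for $p=2$. The symbol $\lc e_1xe_1\rc^{(2)}$ is never a block, which reflects the relation $P^2(xe_1)=P(x)c_{1,0}-P(xc_{1,0})$.
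\end{exam}

The {\bf size} of a $p$-word is the sum of the sizes of its factors, where $|e_0|=|y|=0$ for $y\in Y$, $|c_{n,j}|=n$ and $|\lc w\rc^{(n)}|=n+|w|$. The {\bf index} of a closed $p$-word is
$$\ind(a_0z_1\cdots z_ra_r):=r+\sum_{i=0}^r\ind(a_i)\in\ZZ/p,\qquad\ind(e_0):=0,\quad\ind(c_{n,j}):=j.$$
The index of a tail is its length modulo $p$.

\subsection{Construction of the free Reynolds algebra}\label{ss:cons}
Let $\Gamma$ be the free module on the spacers, with the multiplication in Eq.~\eqref{eq:Gamma}. It is the direct product of $\bfk e_0$ and the tensor product of the divided power algebra with the group algebra of $\ZZ/p$. Its identity is $e_0+e_1$.

Let $S'$ be obtained from $\Gamma$ by freely adjoining each block $z$, subject to $z=e_ize_j$, where $i$ and $j$ are the left and right types of $z$. In other words, $S'$ is the tensor algebra over $\Gamma$ of the bimodule $\bigoplus_z\Gamma e_i\otimes e_j\Gamma$. The closed $p$-words are a basis of $S'$. They multiply by concatenation, the two spacers that meet being multiplied in $\Gamma$. The index gives a grading $S'=\bigoplus_{j\in\ZZ/p}S^{(j)}$. Let $S_+$ be the span of the closed $p$-words containing a block, and put $S_+^{(j)}:=S_+\cap S^{(j)}$.

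The closed $p$-words other than $e_0$ span a complement of $\bfk$ in $S'$. Using this complement in Eq.~\eqref{eq:prod}, we see that the $p$-words are a basis of
$$A':=R*S'=\Gamma\oplus S_+\oplus M',$$
where $M'$ is the span of the open $p$-words.

Define a derivation $\delta:S'\to A'$ by
$$\delta e_0=0,\qquad\delta c_{n,j}=c_{n-1,j},\qquad\delta\lc w\rc^{(n)}=\lc w\rc^{(n-1)},$$
where $c_{-1,j}:=0$ and $\lc w\rc^{(0)}:=w$. This is a derivation on $\Gamma$ by Pascal's rule. It respects the relations $z=e_ize_j$ because it kills $e_0$ and $e_1$. It lowers the size by one, and it maps $S_+^{(j)}$ into $S_+^{(j)}\oplus M'$.

\begin{lemma}\label{lem:key}
The map $\delta:S_+^{(j)}\to S_+^{(j)}\oplus M'$ is injective for every $j$, and bijective for $j=1$.
\end{lemma}

We prove this lemma in Section~\ref{ss:lemma} and first draw its consequences. Define an augmentation $\vep$ of $S'$ by sending each $c_{0,j}$ to $1$, and all other spacers and all blocks to $0$. Since $p\bfk=0$, the formula
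\begin{equation}\label{eq:D}
Ds:=\delta s-js\quad\text{for }s\in S^{(j)}
\end{equation}
defines a derivation $D:S'\to A'$.

\begin{theorem}\label{thm:p}
Let $p\bfk=0$ and $\lambda=-1$. Then $S'$ is the initial model. So $A'$, with the operator $P=\big((D+\id)|_{\ker\vep}\big)^{-1}$, is the free Reynolds algebra on $R$, and the values of the $p$-words form a basis of $A$.
\end{theorem}

\begin{proof}
On $S^{(j)}$ we have $E=\delta+1-j$. Thus $Ee_0=e_0$ and $Ec_{n,j}=c_{n-1,j}+(1-j)c_{n,j}$. So $E$ maps $\Gamma$ onto $\Gamma$ with kernel $\bfk c_{0,1}$.

By Lemma~\ref{lem:key}, $E$ maps $S_+^{(1)}$ bijectively onto $S_+^{(1)}\oplus M'$. The induced map from $S_+/S_+^{(1)}$ to $(S_+\oplus M')/(S_+^{(1)}\oplus M')$ preserves each $S_+^{(j)}$ with $j\neq1$. There it is the unit $1-j$ plus an operator that lowers the size, so it is bijective. Hence $E:S_+\to S_+\oplus M'$ is bijective.

Therefore $E:S'\to A'$ is surjective with kernel $\bfk c_{0,1}$. This kernel is a complement of $\ker\vep$, so $S'$ is a model.

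In $A'$ we have $P(1)=1-c_{0,1}$, $P(c_{n,1})=c_{n+1,1}$, and $P^n(w)=\lc w\rc^{(n)}$ for each block. The $c_{n,1}$ generate the algebra $\Gamma$. So $R$ generates $A'$ as a Reynolds algebra.

By Lemma~\ref{lem:q}, taking values defines a homomorphism of augmented algebras $\phi:S'\to S$. The identity $D\phi=(R*\phi)D$ holds on the $c_{n,1}$ and on the blocks, since $Eq=0$ and $EP=\id$ in $A$. These elements generate $S'$, so $\phi$ is a morphism. Now apply Corollary~\ref{co:rec}.
\end{proof}

The basis is simpler if one imposes $P(1)=1$.

\begin{coro}
Let $p\bfk=0$ and $\lambda=-1$. Among Reynolds algebras with $P(1)=1$, the free object on a set $X$ has the following basis: the bracketed words on $X$ in which the content of every bracket either is a single bracket or has an element of $X$ among its first $p$ factors.
\end{coro}

\begin{proof}
Take $R=\bfk\langle X\rangle$. Call a $p$-word or a block pure if all its spacers, at all depths, are $e_0$. Erasing the spacers identifies the pure $p$-words with the stated words. Let $Z$ be the span of the other $p$-words. Send $e_0$ to $1$, and send the other spacers and the impure blocks to $0$. This defines a homomorphism from $A'$ to the free algebra on $X$ and the pure blocks, with kernel $Z$. So $Z$ is an ideal.

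The map $E$ respects the decomposition into pure and impure parts, and its kernel $\bfk c_{0,1}$ lies in $Z$. So $P(Z)\subseteq Z$. Finally, every impure $p$-word lies in the Reynolds ideal generated by $c_{0,1}=1-P(1)$. Hence $Z$ is that ideal.
\end{proof}

The next two consequences will be used over $\ZZ$.

\begin{coro}\label{co:p}
Let $\bfk=\FF_p$, $\lambda=-1$ and $YY=0$.
\begin{enumerate}
\item\label{it:stable} If $U$ is a subspace of $B\cap I$ with $D(U)\subseteq U$, then $U=0$.
\item\label{it:tor} Regard $\FF_p$ as an $S$-module through $\chi$. Then $\Tor_i^S(\FF_p,\FF_p)=0$ for $i\geq2$.
\end{enumerate}
\end{coro}

\begin{proof}
Identify $S$ with $S'$. Then $M=M'$, and $I$ is spanned by the closed $p$-words other than $e_0$.

(\ref{it:stable}). Suppose $U\neq0$. As $D=d$ on $U$, Lemma~\ref{lem:fin} gives $0\neq s\in U$ with $Ds=-js$ for some $j$. The operator $d+j$ preserves $S^{(i)}$ and equals $\pi\delta+j-i$ there, so it is injective on $S^{(i)}$ for $i\neq j$. Hence $s\in S^{(j)}$ and $\delta s=0$. Lemma~\ref{lem:key} gives $s\in\Gamma$, so $s=\alpha e_0+\beta c_{0,j}$. But $\alpha=\chi(s)=0$ and $\beta=\vep(s)=0$, a contradiction.

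(\ref{it:tor}). We have $I=Se_1\oplus\bigoplus_zSz$, where $z$ runs over the blocks of right type $0$. If $z$ has left type $i$, then $Sz\cong Se_i$. So $I$ is a projective left module, and $S/I$ has projective dimension at most one.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:key}}\label{ss:lemma}
Every closed $p$-word containing a block can be written as $s=uza$, where $u$ is a closed $p$-word, $z$ is a block and $a$ is a spacer. Then
\begin{equation}\label{eq:three}
\delta s=\delta(u)za+u\,\delta(z)\,a+uz\,\delta(a).
\end{equation}
Define
$$\ell(s):=\begin{cases}uz\,c_{n-1,i}&\text{if }a=c_{n,i}\text{ with }n\geq1,\\ u\,\delta(z)\,a&\text{otherwise.}\end{cases}$$
Multiplication by $c_{0,i}$ permutes the spacers of type $1$, and the content of a block begins with $e_0$ or some $c_{0,i}$. So $\ell(s)$ is a single $p$-word in both cases. It has the same right type as $s$.

We first show that $\ell(s)$ is a leading term of $\delta s$. For a $p$-word with $r\geq1$ define the {\bf height} $h(a_0z_1\cdots z_ra_r):=h(z_r)+h(a_r)$, where
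$$h(y)=h(e_0)=0,\qquad h(c_{n,i})=2n,\qquad h(\lc w\rc^{(n)})=n+h(w).$$
The $p$-words occurring in the three terms of Eq.~\eqref{eq:three} have heights $h(s)$, $h(s)-1$ and $h(s)-2$ respectively. Hence
\begin{equation}\label{eq:lead}
\delta s=\ell(s)+(\text{a combination of $p$-words of the same size and greater height}).
\end{equation}

We next fix $j$ and a $p$-word $v$ in $S_+^{(j)}\oplus M'$. We claim that $\ell(s)=v$ has at most one solution $s$ of index $j$, and exactly one if $j=1$.

\smallskip
\noindent{\bf Case 1.} $v$ is closed. If $v$ has right type $1$, then by (B1) the only solution is obtained by replacing the last spacer $c_{n,i}$ of $v$ by $c_{n+1,i}$. If $v$ has right type $0$, the only solution is obtained by raising the exponent of the last block by one, which (B0) allows.

\smallskip
\noindent{\bf Case 2.} $v$ is open of right type $1$. A solution has the form $s=u\lc w\rc c_{0,i}$ with $v=uwc_{0,i}$. By (B1), $u$ must be the prefix of $v$. Then $i=j-1-\ind(u)$ is determined. So is $w$, and it satisfies (B1). Thus there is exactly one solution.

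\smallskip
\noindent{\bf Case 3.} $v$ is open of right type $0$. Let $v_0=a_0z_1\cdots z_ra_r$ be its prefix. A solution has the form $s=u\lc w\rc e_0$ with $v=uw$ and $\ind(u)=j-1$. By (B0), solutions correspond to factorizations $v_0=u\tau$, where $u$ is a closed $p$-word and $\tau$ is a tail of length $m$, with
$$0\leq m<p,\qquad m\equiv\ind(v_0)-j+1\pmod p.$$
Here $\tau$ determines $u$. Let $l\leq r$ be the largest integer such that the last $l$ spacers of $v_0$ equal $e_0$. Then $\tau$ has at most $l$ blocks, and it begins with $e_0$ if it has fewer than $l$.

If $m\leq l$, then $\tau$ must consist of the last $m$ blocks of $v_0$, preceded by $e_0$ or $e_1$ according to the type of $a_{r-m}$. This does give a factorization.

If $m>l$, then $\tau$ must consist of the last $l$ blocks, preceded by $c_{0,m-l}$. This gives a factorization unless $a_{r-l}=e_0$. In that event $l=r$ by maximality, so $\ind(v_0)\equiv l$. For $j=1$ this would make $m$ the least residue of $l$, contrary to $m>l$. The claim is proved.

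\smallskip
Now take a nonzero combination of closed $p$-words in $S_+^{(j)}$, and choose $s$ in its support with $h(\ell(s))$ minimal. By Eq.~\eqref{eq:lead} and the claim, the coefficient of $\ell(s)$ in the image under $\delta$ is the coefficient of $s$. So $\delta$ is injective. For $j=1$, every $p$-word $v$ in $S_+^{(1)}\oplus M'$ is some $\ell(s)$. Since $h(v)\leq2|v|$, descending induction on the height for each fixed size shows that $v$ lies in $\delta(S_+^{(1)})$. This proves Lemma~\ref{lem:key}.

\section{Free Reynolds algebras over an arbitrary ring}\label{sec:all}
We treat the integers in Section~\ref{ss:Z}, pass to all rings and weights in Section~\ref{ss:all}, and settle the existence of a basis in Section~\ref{ss:basis}. A subscript on $A$ or $S$ that is a ring indicates the base ring.

\subsection{Taylor forms and the free Reynolds algebra over $\ZZ$}\label{ss:Z}
In this subsection $\lambda=-1$, and we assume $YY=0$ by Remark~\ref{rk:ind}.

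Given linear forms $f_0,\dots,f_r$ on $S$ and letters $y_1,\dots,y_r$, define a linear form $[f_0,y_1,\dots,y_r,f_r]$ on $A$ as follows. On the summand $Sy_1B\cdots By_rS$ of Eq.~\eqref{eq:prod} it is
$$s_0y_1s_1\cdots y_rs_r\mapsto f_0(s_0)\cdots f_r(s_r),$$
and on the other summands it is zero. For $r=0$ this means $[f_0]=f_0\pi$.

\begin{defn}
Let $\Phi$ be the smallest set of linear forms on $S$ that contains $\vep$ and $\chi$, and contains $[f_0,y_1,\dots,y_r,f_r]\circ D$ whenever it contains $f_0,\dots,f_r$. The {\bf Taylor forms} on $A$ are the forms $[f_0,y_1,\dots,y_r,f_r]$ with $r\geq0$ and all $f_i\in\Phi$.
\end{defn}

The name comes from Example~\ref{ex:volterra}, where $\vep D^n(f)=f^{(n)}(0)$. All these forms are defined over $\ZZ$ and commute with base change. Each is supported on one component of the $Y^*$-grading.

\begin{lemma}\label{lem:sep}
Over $\FF_p$, an element of $A$ on which all Taylor forms vanish is zero.
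\end{lemma}

\begin{proof}
Let $U$ be the common kernel of the Taylor forms. It is a graded subspace of $A$. Assume $U_m=0$ for $m<n$, so that $\Phi$ separates the points of these $S_m$. Over a field, tensor products of separating families of forms are separating. So the Taylor forms with $r\geq1$ separate the points of $M_n$, and hence $U_n\subseteq S_n$.

Thus $U_n$ is the common kernel of $\Phi$ on $S_n$. By the definition of $\Phi$, it lies in $B\cap I$ and satisfies $D(U_n)\subseteq U_n$. Corollary~\ref{co:p}(\ref{it:stable}) gives $U_n=0$.
\end{proof}

\begin{prop}\label{pp:tf}
The group $A_\ZZ$ is torsion-free.
\end{prop}

\begin{proof}
We work over $\ZZ$. By Eq.~\eqref{eq:prod}, it suffices to show that the torsion ideal $T$ of $S$ is zero. Integer valued forms vanish on $T$. Hence $T\subseteq B\cap I$, and Lemma~\ref{lem:sep} gives $T\subseteq pI$ for every prime $p$.

Suppose $T\neq0$, and let $n$ be minimal with $T_n\neq0$. Then $M_n$ is torsion-free. So $D(T_n)\subseteq T_n$, and $D=d$ on $T_n$.

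\smallskip
\noindent{\bf Step 1.} We show that $I_0T_n=T_nI_0=0$, where $I_0=I\cap S_0$. Fix a prime $p$, and write $T_n[p^m]$ for the subgroup of $T_n$ killed by $p^m$. By Theorem~\ref{thm:p}, we have $S_0/pS_0=\Gamma$ and $I_0/pI_0=\Gamma e_1$. The group $T_n[p]$ is a $\Gamma$-bimodule, and $e_1T_n[p]$ is stable under $D$.

If $e_1T_n[p]\neq0$, then by Lemma~\ref{lem:fin} it contains $s\neq0$ with $Ds=-js$. Choose $i\geq0$ with $i+j\equiv1\pmod p$. Then $q^is\in B$ and $E(q^is)=(1-i-j)q^is=0$, so $q^is=0$. This is impossible, since $q^ps=s$. Hence $I_0T_n[p]=0$.

By induction $I_0^mT_n[p^m]=0$ for all $m$. Since $I_0/pI_0$ has an identity element, we have $I_0=I_0^m+pI_0$, and so $I_0=I_0^m+p^mI_0$. Therefore $I_0T_n[p^m]=0$ for all $p$ and $m$, that is, $I_0T_n=0$. The proof of $T_nI_0=0$ is symmetric.

\smallskip
\noindent{\bf Step 2.} Put $\bar I:=I/T$ and consider the bar complex
$$\cdots\to\bar I^{\otimes4}\xrightarrow{\partial}\bar I^{\otimes3}\xrightarrow{\partial}\bar I^{\otimes2}\xrightarrow{\partial}\bar I,$$
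where $\partial$ is the alternating sum of the multiplications of adjacent factors. We show that its homology $H_2$ at $\bar I^{\otimes2}$ vanishes.

After tensoring with $\QQ$, the complex computes $\Tor^{S_\QQ}(\QQ,\QQ)$. As $S_\QQ$ is a free algebra by Proposition~\ref{pp:zero}, $H_2$ is a torsion group. Since $T\subseteq pI$, the complex modulo $p$ computes $\Tor^{S_{\FF_p}}(\FF_p,\FF_p)$, which vanishes in degree $3$ by Corollary~\ref{co:p}(\ref{it:tor}). The terms of the complex are torsion-free, so this group $\Tor_3$ maps onto the subgroup of $H_2$ killed by $p$. Thus $H_2=0$.

\smallskip
\noindent{\bf Step 3.} We show that $T_n\cap I^2=0$. By Step 1 and the minimality of $n$, the multiplication $(I\otimes I)_n\to I_n$ factors through a map $\mu:(\bar I\otimes\bar I)_n\to I_n$. Its image is $(I^2)_n$, and $\mu\partial=0$ by associativity. If $\mu(\xi)\in T_n$, then $\partial\xi=0$ in $\bar I$. By Step 2, $\xi$ is a boundary, so $\mu(\xi)=0$.

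\smallskip
Now let $s\in T_n$. By Lemma~\ref{lem:I}, $E^ms=(d+1)^ms$ lies in $T_n\cap I^2=0$ for some $m$. But $E$ maps $T_n$ injectively into itself, since $T_n\subseteq B$. So $s=0$, a contradiction.
\end{proof}

Recall that $A_\QQ$ is the algebra of Reynolds words in Proposition~\ref{pp:zero}. There $D\lc w\rc=w-\lc w\rc$, so the value of a Taylor form on a Reynolds word is given by a finite recursion.

\begin{theorem}\label{thm:Z}
Let $\lambda=-1$, and let $R$ be a ring with $\ZZ$-basis $\{1\}\sqcup Y$, for example $\ZZ\langle X\rangle$.
\begin{enumerate}
\item\label{it:lat} The natural map identifies $A_\ZZ$ with the set of elements of $A_\QQ$ on which every Taylor form takes an integer value.
\item\label{it:grp} As an abelian group, $A_\ZZ\cong\ZZ^{(\kappa)}\oplus\QQ^{(\kappa)}$.
\end{enumerate}
Consequently, over any $\bfk$ and for any $R$ as in the Convention, the free Reynolds algebra of weight $-1$ is isomorphic as a module to $\bfk^{(\kappa)}\oplus(\bfk\otimes_\ZZ\QQ)^{(\kappa)}$.
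\end{theorem}

\begin{proof}
(\ref{it:lat}). The map is injective by Proposition~\ref{pp:tf}, and Taylor forms are integral on its image. Conversely, suppose that they are integral on $a\in A_\QQ$. Let $m\geq1$ be minimal with $ma\in A_\ZZ$. If a prime $p$ divides $m$, then all Taylor forms vanish on $ma$ modulo $p$. So $ma\in pA_\ZZ$ by Lemma~\ref{lem:sep}, contrary to minimality. Hence $m=1$.

(\ref{it:grp}). Let $K$ be the common kernel of the Taylor forms on $A_\QQ$. It is a $\QQ$-vector space contained in $A_\ZZ$ by~(\ref{it:lat}). Being divisible, it is a direct summand of $A_\ZZ$.

Each $Y^*$-component of $A_\ZZ/K$ is countable, and the Taylor forms embed it in a direct product of copies of $\ZZ$. By the theorem of Baer and Specker~\cite[Theorem~19.2]{Fu}, every countable subgroup of such a product is free. So $A_\ZZ/K$ is free. Its rank is the dimension of $A_\ZZ/pA_\ZZ$ over $\FF_p$, which is $\kappa$ by Theorem~\ref{thm:p}.

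It remains to find the dimension of $K$, which is at most $\kappa$. In any weight we have $DP(1)=1+\lambda P(1)$ and $DP^2(1)=P(1)+\lambda P^2(1)$. Therefore
\begin{equation}\label{eq:omega}
\omega:=P(1)P^2(1)-P^2(1)P(1)\quad\text{satisfies}\quad D\omega=2\lambda\omega.
\end{equation}
For $\lambda=-1$ and $m\geq1$ we get $D\omega^m=-2m\omega^m$ and $\vep(\omega^m)=\chi(\omega^m)=0$. So every form in $\Phi$ kills $\omega^m$, and $K$ contains all $\omega^m$ and $\omega^my$ with $y\in Y$. These $\kappa$ elements are linearly independent by Proposition~\ref{pp:zero}.

The last statement follows by base change and Remark~\ref{rk:ind}.
\end{proof}

\subsection{Construction for all rings and weights}\label{ss:all}
The universal case is the ring $\Omega:=\ZZ[t]$ with the weight $t$. We continue to write $(A_\QQ,P)$ for the algebra of Reynolds words of weight $-1$.

\begin{theorem}\label{thm:flat}
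\begin{enumerate}
\item\label{it:flat} For all $\bfk$, $\lambda$ and $R$, the free Reynolds algebra $A$ is a flat $\bfk$-module. It equals $R*(\bfk\otimes_\Omega S_\Omega)$, where $t$ acts on $\bfk$ as $\lambda$.
\item\label{it:univ} Let $R_\ZZ$ be a ring with $\ZZ$-basis $\{1\}\sqcup Y$. The free Reynolds algebra $A_\Omega$ on $\Omega\otimes R_\ZZ$ is the smallest $\Omega$-subalgebra of $A_\QQ[t,t^{-1}]$ that contains $R_\ZZ$ and is stable under $-t^{-1}P$, equipped with this operator.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a standard criterion. An $\Omega$-module $N$ is flat if $t$ is injective on $N$, $N/tN$ is flat over $\ZZ$, and $N[t^{-1}]$ is flat over $\Omega$. Indeed, for $i\geq1$ the group $\Tor_i^\Omega(N,Q)$ then vanishes when $tQ=0$, hence when $Q$ is $t$-power torsion. It also vanishes when $t$ is invertible on $Q$. For general $Q$, apply this to the kernel, the cokernel and the target of $Q\to Q[t^{-1}]$.

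Assume $YY=0$. We show by induction on $n$ that $N:=(S_\Omega)_n$ is flat. The module $N[t^{-1}]\cong(S_\ZZ)_n[t,t^{-1}]$ is flat by Proposition~\ref{pp:tf}, and $N/tN$ is free over $\ZZ$ by Proposition~\ref{pp:nil}.

Let $U$ be the kernel of $t$ on $N$. Then $U\subseteq B$. By the induction hypothesis $M_n$ is flat, so $D(U)\subseteq U$. On $U$ we have $E=D=d$. This operator is injective, and it is locally nilpotent by Lemma~\ref{lem:fin}. So $U=0$, and $N$ is flat.

Thus $S_\Omega$ and $A_\Omega$ are flat. Now~(\ref{it:flat}) follows by base change and Remark~\ref{rk:ind}. By flatness, $A_\Omega$ embeds in its base change to $\QQ[t,t^{-1}]$, which is $(A_\QQ[t,t^{-1}],-t^{-1}P)$. Since $R_\ZZ$ generates $A_\Omega$, this gives~(\ref{it:univ}).
\end{proof}

\subsection{The existence of a basis}\label{ss:basis}
We can now complete the answer to Question~\ref{qu:main}.

\begin{theorem}\label{thm:main}
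Let $\bfk$ be a commutative ring and $\lambda\in\bfk$. Let $A$ be the free Reynolds algebra of weight $\lambda$ on a set, or on an algebra having a basis that contains $1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is a free $\bfk$-module.
\item[(b)] $A$ is a projective $\bfk$-module.
\item[(c)] $\bfk$ is a finite product of rings, in each of which one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda$ is nilpotent;
\item[(ii)] $\lambda$ and all prime numbers are invertible;
\item[(iii)] $\lambda$ is invertible and some prime number $p$ is nilpotent.
\end{enumerate}
\end{enumerate}
A basis is given by the Rota-Baxter words in case {\rm(i)}, by the Reynolds words in case {\rm(ii)}, and by the $p$-words in case {\rm(iii)}. In the last two cases the words are evaluated with the operator $-\lambda P$ of weight $-1$.
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(a). Cases (i) and (ii) are Propositions~\ref{pp:nil} and~\ref{pp:zero}. In case (iii), consider the map to $A$ from the free module on the $p$-words. It is bijective modulo $p$ by Theorem~\ref{thm:p}, so it is surjective because $p$ is nilpotent. As $A$ is flat, its kernel $N$ satisfies $N=pN$, so $N=0$. All three bases have cardinality $\kappa$. Hence $A$ is also free over a finite product of such rings.

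(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). We first show that $\lambda^n(1-\lambda\alpha)=0$ for some $n\geq1$ and $\alpha\in\bfk$. Suppose not. Then some prime ideal $\mathfrak p$ avoids all elements of this form, as they are closed under multiplication. So $\lambda$ is a nonzero nonunit of $\bfk/\mathfrak p$. Choose a valuation ring $W\supseteq\bfk/\mathfrak p$ in which $\lambda$ is a nonunit. The ideal $\bigcap_n\lambda^nW$ is prime and does not contain $\lambda$. The quotient of $W$ by this ideal is a domain $\bfk'$ in which $\lambda\neq0$ and $\bigcap_n\lambda^n\bfk'=0$. Since $A_{\bfk'}$ is projective, we get
\begin{equation}\label{eq:sepd}
\bigcap_{n}\lambda^nA_{\bfk'}=0.
\end{equation}

If $\bfk'$ has characteristic zero, put $b:=\omega$, so that $Eb=\lambda b$ by Eq.~\eqref{eq:omega}. If it has characteristic $p$, put $b:=P(1)^p$. Then $Db=pP(1)^{p-1}(1+\lambda P(1))=0$, so that $Eb=-\lambda b$. In both cases $b\in B$. Hence $b=\pm\lambda P(b)$, and $b=(\pm\lambda)^nP^n(b)$ for all $n$. But $b$ is nonzero over the fraction field of $\bfk'$. This follows from Proposition~\ref{pp:zero} in the first case. In the second case $b$ is a unit multiple of $e_0$ there, and Theorem~\ref{thm:p} applies. We have contradicted Eq.~\eqref{eq:sepd}.

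So $\lambda^n=\lambda^{n+1}\alpha$, and $(\lambda\alpha)^n$ is an idempotent. It splits $\bfk$ into a factor in which $\lambda$ is invertible and a factor in which $\lambda$ is nilpotent. We may therefore assume $\lambda=-1$.

By Theorem~\ref{thm:Z}, $\bfk\otimes\QQ$ is now a projective $\bfk$-module. By the dual basis lemma, $1=\sum_if_i(1)x_i$ for finitely many $x_i\in\bfk\otimes\QQ$ and linear maps $f_i:\bfk\otimes\QQ\to\bfk$. Clearing denominators shows that the ideal $\mathfrak a:=\sum_if_i(\bfk\otimes\QQ)$ contains a positive integer $m$. This ideal is a divisible group. So for every $r\geq1$,
$$m\bfk\subseteq\mathfrak a=rm\,\mathfrak a\subseteq rm\bfk.$$
In particular $m=m^2\beta$ for some $\beta\in\bfk$, and $m\beta$ is an idempotent. The factor $m\beta\bfk=m\bfk$ is divisible, so it is as in (ii). The other factor is killed by $m$. By the Chinese remainder theorem, it is a finite product of rings as in (iii).
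\end{proof}

\begin{exam}
Over a field, the free Reynolds algebra has a basis in every characteristic and for every weight. Over an integral domain that is not a field, it has a basis exactly when $\lambda=0$, or when $\lambda$ is a unit and the domain contains a field. In particular, over $\ZZ$ the Rota-Baxter weight $\lambda=0$ is the only one for which a basis exists.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Bi} G. Birkhoff, Lattices in applied mathematics, in: Proc. Sympos. Pure Math., Vol. II, Amer. Math. Soc., 1961, 155--184.

\bibitem{EG} K. Ebrahimi-Fard and L. Guo, Free Rota-Baxter algebras and rooted trees, {\em J. Algebra Appl.} {\bf 7} (2008), 167--194.

\bibitem{Fu} L. Fuchs, {\em Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{Gu} L. Guo, Operated semigroups, Motzkin paths and rooted trees, {\em J. Algebraic Combin.} {\bf 29} (2009), 35--62.

\bibitem{GGL} L. Guo, R. Gustavson and Y. Li, Generalized Reynolds algebras from Volterra integrals and their free construction by complete shuffle product, arXiv:2411.02633.

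\bibitem{HPZZ} J. He, X.-S. Peng, C. Zhang and Y. Zhang, Modules and operator rings of Reynolds algebras, arXiv:2610.21829.

\bibitem{Mi} J. B. Miller, A formula for the resolvent of a Reynolds operator, {\em J. Austral. Math. Soc.} {\bf 8} (1968), 447--456.

\bibitem{QQWZ} Z. Qi, Y. Qin, K. Wang and G. Zhou, Free objects and Gr\"obner-Shirshov bases in operated contexts, {\em J. Algebra} {\bf 584} (2021), 89--124; arXiv:2103.13046.

\bibitem{Re} O. Reynolds, On the dynamical theory of incompressible viscous fluids and the determination of the criterion, {\em Philos. Trans. Roy. Soc. London A} {\bf 186} (1895), 123--164.

\bibitem{Ro} G.-C. Rota, Reynolds operators, in: Proc. Sympos. Appl. Math., Vol. XVI, Amer. Math. Soc., 1964, 70--83.

\bibitem{ZGG} T. Zhang, X. Gao and L. Guo, Reynolds algebras and their free objects from bracketed words and rooted trees, {\em J. Pure Appl. Algebra} {\bf 225} (2021), 106766; arXiv:1911.08970.

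\bibitem{ZGG2} T. Zhang, X. Gao and L. Guo, Construction of free commutative Reynolds algebras by Gr\"obner-Shirshov bases, {\em J. Symbolic Comput.} {\bf 119} (2023), 64--80.

\end{thebibliography}

\end{document}
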